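\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
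\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\hX}{\widehat{\mathcal{X}}}
\newcommand{\tH}{\tilde{H}}
\newcommand{\Cx}{\bC^{\times}}
\newcommand{\Db}{D^{\mathrm{b}}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\la}{\lambda}

\title[The bar involution of a symplectic resolution]{Invariant tilting bundles: the bar involution of an arbitrary conical symplectic resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a bar involution, in the sense of Lusztig, on the equivariant K-theory of every conical symplectic resolution, together with a tilting bundle whose indecomposable summands it fixes.
A categorical form of this invariance, combined with the vanishing of higher self-extensions, characterizes the summands.
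The new ingredient is a substitute for the transpose of a quiver representation.
It comes from presenting the resolution as a hyperk\"ahler quotient of a singular cone by a circle.
\end{abstract}

\maketitle

\section{Introduction}
Varieties are complex, except in \S\ref{sec:quant} and \S\ref{sec:tilting}, where we reduce modulo a prime.

\subsection{Background}
Let $X$ be a smooth variety of dimension $2n$ with a symplectic form $\Omega$, such that $\pi\colon X\to Y=\Spec\cO(X)$ is projective and birational.
It is a \textit{conical symplectic resolution} if $\Cx$ acts on it so that $\Omega$ has positive weight and $Y$ contracts to a point $0$.
We exclude the trivial case where $\pi$ is an isomorphism.

\begin{defn}
A vector bundle $E$ on $X$ is \textit{tilting} if $\Ext^{>0}(E,E)=0$ and no proper thick subcategory of $\Db(X)$ contains $E$.
\end{defn}

Such bundles exist by the work of Bezrukavnikov and Kaledin \cite{BK04,BK08,Kal08}.
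Their summands are expected to form canonical bases of equivariant K-theory.
Following Lusztig \cite{Lus}, such a basis is specified by two conditions: it is fixed by a \textit{bar involution}, and it is almost orthonormal.
Bezrukavnikov and Mirkovi\'c \cite{BM} proved this picture for Slodowy varieties.
Hikita \cite{Hik} conjectured it for resolutions with finitely many torus fixed points, and proved it for hypertoric varieties.
Tseu \cite{Tseu} proved it for $T^*\Gr(2,\bC^N)$, with the involution of Varagnolo and Vasserot \cite{VV}, by computing the image of an explicit tilting bundle under the stratified Mukai flop.

The involutions of \cite{Lus,VV} have three factors: a duality, a flop (or braid) operator, and a \textit{transposition}.
The last one is a Chevalley involution of a Lie algebra in \cite{Lus}, and the transpose of matrices in \cite{VV}.
It depends on a presentation of $X$, and nothing in the definition of a symplectic resolution suggests such a symmetry.
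We show that it always exists, and that the resulting involution fixes the summands of a tilting bundle.
We need no quiver, no Lie algebra, and no assumption on fixed points.

\subsection{Example}
Let $T=\Cx$ act on $W=\bC^N\oplus\bC^N$ by $z(a,b)=(za,z^{-1}b)$, and put $t=\sum a_ib_i$.
The quotients
\[
\cX^+=\{a\neq0\}/T,\qquad \cX^-=\{b\neq 0\}/T
\]
are families over the $t$-line which coincide for $t\neq0$.
At $t=0$ they give $T^*\bP^{N-1}$ and its Mukai flop.
The map $\tau(a,b)=(\bar b,-\bar a)$ exchanges the two families.
Now $W$ is a quaternionic vector space, and $\tau$ is multiplication by a unit quaternion.
The path $\cos\vartheta+\tau\sin\vartheta$ commutes with $S^1\subset T$ and preserves the set
\[
\{|a|=|b|,\ t=\ii\},
\]
whose quotient by $S^1$ is the common fibre of $\cX^\pm$ over $\ii$.
So $\tau$ is isotopic to the identity on this fibre.
Since $\tau$ is antiholomorphic, the operation $F\mapsto(\tau^*F)^\vee$ preserves the topological type of every vector bundle on it.
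If this operation permutes the summands of a tilting bundle, it must therefore fix each of them.

For a general $X$, we will replace the vector space $W$ by a singular cone built from an ample line bundle.

\subsection{Main results}
Fix an ample line bundle $L$ on $X$, and a torus $H$ (possibly trivial) that preserves $\Omega$ and commutes with the conical action.
Let $H_c\subset H$ be the maximal compact subgroup.
Let $t\colon\cX^+\to\bA^1$ be the twistor deformation of $(X,L)$ and let $\cX^-$ be its flop; see \S\ref{sec:tw}.
These families coincide for $t\neq0$.
We write $X^{\mathrm{aff}}$ for their fibre over $\ii$, and $X^-$ for the fibre of $\cX^-$ over $0$.

\begin{thm}\label{thm:tau}
There is a conical action of $\bS=\Cx$ on $\cX^\pm$, commuting with $H$ and with the given conical action, for which $\Omega$ and $t$ have weight two.
There is a conjugate-linear isomorphism of varieties $\tau\colon\cX^+\to\cX^-$, covering $t\mapsto-\bar t$, with the following properties.
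\begin{enumerate}[wide, labelindent=0pt, label=(\roman*)]
\item We have $\tau(shx)=\bar s\,\bar h^{-1}\tau(x)$ for $s\in\bS$ and $h\in H$.
\item The restriction of $\tau$ to $X^{\mathrm{aff}}$ is isotopic to the identity, equivariantly for $\Gamma=H_c\times\{\pm1\}\subset H\times\bS$.
\end{enumerate}
In particular, $X^-$ is the complex conjugate of $X$.
Moreover, $X$ has a complete hyperk\"ahler metric with holomorphic symplectic form $\Omega$.
\end{thm}

The conical action does have to be adjusted.
Indeed, (i) forces the character of each graded piece of $\cO(X)$ to be invariant under inversion in $H$.

Put $\tH=H\times\bS$, and let $q$ be the standard character of $\bS$.
The map $\tau$ is defined over a finitely generated ring $O\subset\bC$ stable under conjugation.
If an automorphism $\sigma$ of $\bC$ restricts to conjugation on $O$, then extension of scalars along $\sigma$ gives a $\sigma$-semilinear isomorphism $\tau_\sigma$.
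We call it a \textit{Galois twist} of $\tau$.

\begin{thm}\label{thm:main}
There are $\tH$-equivariant tilting bundles on $\cX^+$ and $\cX^-$ that correspond under the flop, and hence an equivalence $\bT\colon\Db_{\tH}(X)\to\Db_{\tH}(X^-)$, with the following properties.
Let $E_a$ be the distinct indecomposable summands of the restriction to $X$, with suitably shifted gradings.
\begin{enumerate}[wide, labelindent=0pt, label=(\roman*)]
\item The classes $[E_a]$ form a basis of $K_{\tH}(X)$ over $K_{\tH}(\mathrm{pt})$, and each is fixed by
\[
\beta(F)=(\tau^*\,\bT F)^\vee .
\]
Thus $\beta$ is a $K_H(\mathrm{pt})$-linear involution of $K_{\tH}(X)$ which inverts $q$.
\item For a Galois twist $\tau_\sigma$, the functor $\beta_\sigma(F)=(\tau_\sigma^*\,\bT F)^\vee$ induces $\beta$ on K-theory and satisfies $\beta_\sigma(E_a)\cong E_a$ for all $a$.
\end{enumerate}
\end{thm}

The bundles in \cite{Tseu} were found by asking for invariance under the flop.
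This requirement is enough to identify the summands in general.

\begin{thm}\label{thm:converse}
An indecomposable object $F$ of $\Db_{\tH}(X)$ has the form $E_a\otimes\chi$, for a character $\chi$ of $H$, if and only if $\beta_\sigma(F)\cong F$ and $\Ext_X^{>0}(F,F)=0$.
\end{thm}

\begin{cor}\label{cor:sym}
The algebra $A=\End(\bigoplus_aE_a)$ has a graded semilinear anti-automorphism fixing the projection onto each $E_a$.
Its graded Cartan matrix is symmetric, and its graded simple modules $S_a$ satisfy
\[
\dim\Ext^i_A(S_a,S_b)=\dim\Ext^i_A(S_b,S_a)=\dim\Ext_A^{2n-i}(S_a,S_b).
\]
\end{cor}

Theorem~\ref{thm:main} establishes the first of Lusztig's two conditions for all conical symplectic resolutions.
We do not prove the second, which amounts to Koszulity of $A$.
Nor do we compare $\beta$ with the map that Hikita defines through stable envelopes.

The proof of Theorem~\ref{thm:tau}, in \S\ref{sec:tau}, rests on the theorem of Odaka \cite{Oda}, following \cite{NO,XZ}, that symplectic singularities are hyperk\"ahler cones.
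We apply it to a cone $W$ of dimension $2n+2$ rather than to $Y$.
This cone is a rank one version of the Hamiltonian Cox space of Bellamy, Craw and Schedler, as described in \cite{BG}.
Hyperk\"ahler metrics on resolutions asymptotic to a given cone are studied in \cite{Kot}, and the use of a rotation of a cone as a conjugation on functions appears in \cite{BPR}.
In \S\ref{sec:tilting} we rerun Kaledin's construction on $W$, so that the flop and $\tau$ are built into it.
The final step, in \S\ref{sec:inv}, follows the strategy of \cite[\S5.4]{BM}: the involution permutes the summands, and the permutation is then shown to be trivial.

\section{Preliminaries}
We record the results that will be used without proof.

\subsection{Twistor deformations}\label{sec:tw}
We refer to \cite{Kal06} and \cite[\S2.1]{Kal08}, and to \cite{Nam} and \cite[\S2]{BPW} for the equivariant algebraization.
The pair $(X,L)$ extends to a smooth family $t\colon\cX^+\to\bA^1$ with an ample line bundle $\cL$, equivariantly for $H$ and the conical action.
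The variety
\[
U^+=\Spec_{\cX^+}\bigoplus_{m\in\bZ}\cL^m
\]
is a torsor under $T=\Cx$.
It has a homogeneous $H\times T$-invariant symplectic form, again written $\Omega$, with moment map $t$ and reduction $X$ at $t=0$.
Thus
\begin{equation}\label{eq:bracket}
\{t,f\}=mf\qquad\text{for local sections $f$ of }\cL^m .
\end{equation}
The cone $\cY=\Spec\cO(\cX^+)$ is normal, and its fibre over $0$ is $Y$.
The projective morphism $\cX^+\to\cY$ is an isomorphism over
\[
\cX^\circ=\cY\setminus Z,\qquad Z=\operatorname{Sing}Y,
\]
and it is small and crepant.
Note that $\dim Z\leq 2n-2$.
It follows that $\cY$ has Gorenstein canonical singularities and $H^{>0}(\cX^+,\cO)=0$.

Put $R_m=H^0(\cX^+,\cL^m)$ and $R=\bigoplus_{m\in\bZ}R_m=\cO(U^+)$.
The $R_m$ are the reflexive powers of a divisorial module on $\cY$.
So $R_{\geq0}$ and $R_{\leq0}$ are finitely generated \cite{BCHM}.
We set
\[
W=\Spec R,\qquad \cX^-=\Proj R_{\leq0}.
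\]

A hat will denote base change to the completion of $\cY$ at $0$.
A vector bundle $F$ on $\hX^+$ with $\Ext^1(F,F)=0$ comes from a bundle on $\cX^+$ which is equivariant for $H$ and the conical action.
For indecomposable $F$, that bundle is unique up to a character; see \cite[Theorem 1.8]{Kal08} and \cite[\S5.2]{BM}.
By the exponential sequence, $\Pic\hX^+=\Pic\cX^+=H^2(\cX^+,\bZ)$.

\subsection{Hyperk\"ahler cones}
We write $I_1,I_2,I_3$ for the complex structures of a hyperk\"ahler metric $g$, and $\omega_a=g(I_a\cdot,\cdot)$.

\begin{thm}\label{thm:cone}
Let $(W,0,\Omega)$ be a symplectic singularity.
There is a normal affine variety $C$, positively graded by rational numbers, and a hyperk\"ahler metric $g$ on its smooth locus, with $I_1$ the given complex structure, such that:
\begin{enumerate}[wide, labelindent=0pt, label=(\arabic*)]
\item The real Euler field $e$ of the grading satisfies $\nabla e=\mathrm{id}$.
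The function $\rho=\frac12g(e,e)$ lies between two positive constants on the smooth part of any compact subset of $C\setminus\{0\}$.
\item The germs $(W,0,\Omega)$ and $(C,0,\omega_2+\ii\,\omega_3)$ are isomorphic.
\item The identity component $G$ of the group of graded automorphisms of $C$ is the complexification of a compact group $G_c$ of isometries.
\end{enumerate}
\end{thm}

By \cite[Corollary 1.4]{Oda}, the germ of $W$ is that of a quasi-regular hyperk\"ahler cone whose metric is a weak Calabi--Yau cone metric.
This gives (1).
The symplectic forms can be matched in (2) because a symplectic form on a singular germ is unique up to isomorphism, by the Darboux theorem in the appendix of \cite{XZ}.
Part (3) is Matsushima's theorem for the K\"ahler--Einstein log Fano pair underlying $(C\setminus\{0\})/\Cx$; see \cite[\S5]{BBEGZ}.

\subsection{Quantization in positive characteristic}\label{sec:quant}
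Let $(U,\Omega=d\alpha)$ be a smooth symplectic variety over a finite field $k$ of odd characteristic $p$.
A \textit{Frobenius-constant quantization} $\cO_h$ of $(U,\alpha)$ \cite{BK08} is in particular a flat $h$-adic quantization of $\cO_U$ with centre $\cO_{U^{(1)}}[[h]]$.
The algebra $\cO_h[h^{-1}]$ is Azumaya, and
\begin{equation}\label{eq:frob}
\tilde f^{\,p}\equiv f^{(1)}\pmod{h^{p-1}}
\end{equation}
for any lift $\tilde f$ of a function $f$.
We call $\cO_h$ \textit{even} if it is given an anti-involution which is the identity modulo $h$, fixes $\cO_{U^{(1)}}$, and sends $h$ to $-h$.

\begin{thm}[{\cite{BK08}, see also \cite{BV}}]\label{thm:BK}
Suppose a torus acts on $U$ and scales $\alpha$ by a character, and that $H^i(U,\cO/\cO^p)=0$ for $i=1,2$.
Then $(U,\alpha)$ has an equivariant even Frobenius-constant quantization, with $h$ of the same weight as $\alpha$.
It is unique up to isomorphism.
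\end{thm}

We recall how this form of the statement is read off from \cite{BK08,BV}.
Quantizations are the lifts of the torsor of Darboux frames along a surjection of group schemes $\mathsf G\to\mathsf G_0$.
Here $\mathsf G$ is the automorphism group of the restricted Weyl algebra $\mathsf A_h$, and the kernel is $\mathsf A_h^\times/k[[h]]^\times$.
Conjugation by the anti-involution of $\mathsf A_h$ is trivial on $\mathsf G_0$, and it inverts the first layer $\mathsf A_0^\times/\mathbb G_m$ of the kernel.
As $p$ is odd, its fixed subgroup is an extension of $\mathsf G_0$ by copies of the vector group $\mathsf A_0/k$.
Even quantizations are the lifts to this subgroup.
At each step, the obstruction and the ambiguity of an equivariant lift lie in weight spaces of $H^2(\cO/\cO^p)$ and $H^1(\cO/\cO^p)$.

\section{Transposition}\label{sec:tau}

\subsection{The cone}
Since $\cL$ is ample, $U^+$ is the complement in the normal variety $W$ of the zero set of $R_{>0}$.
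That zero set has codimension at least two, because $\cO(U^+)=R$.
Let $U^-$ be the complement of the zero set of $R_{<0}$, and put
\[
U=U^+\cup U^-=W\setminus W^T.
\]

\begin{lem}\label{lem:W}
The variety $U$ is smooth, $W^T$ has codimension at least four, and $W$ has symplectic singularities.
\end{lem}

\begin{proof}
The open set $\{t\neq0\}$ of $U^+$ is affine, so it equals the open set $\{t\neq0\}$ of $W$.
Hence $t$ vanishes on the singular locus of $W$.
The radical ideal of the singular locus is stable under all derivations of $R$, so it contains every $\{t,f\}$.
By (\ref{eq:bracket}) it contains $R_m$ for $m\neq0$.
Thus $U$ is smooth.

The fixed locus $W^T$ embeds in $\cY$, and its image lies in $Z$ because $R_1R_{-1}$ is the unit ideal on $\cX^\circ$.
As $\dim W=2n+2$, its codimension is at least four.
The form $\Omega$ extends from $U^+$ to a symplectic form on the smooth locus of $W$.
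By Flenner's theorem \cite{Fle}, a $2$-form on the smooth locus extends to a resolution when the singular locus has codimension at least four.
\end{proof}

No nonzero power of $\cL$ is trivial on $\pi^{-1}(0)$.
So the maximal homogeneous ideal of $R_0$ and the $R_m$ with $m\neq0$ span a maximal ideal of $R$.
It defines a point $0\in W$.

\begin{lem}\label{lem:metric}
In Theorem~\ref{thm:cone} we may take $C=W$ and $\omega_2+\ii\,\omega_3=\Omega$.
We may also assume that the grading commutes with $H\times T$ and the given conical action, and that $H_c\times S^1\subset H\times T$ acts by isometries.
\end{lem}

\begin{proof}
Identify the completions of $R$ and $\cO(C)$ by Theorem~\ref{thm:cone}(2).
The automorphisms of this complete local ring which multiply the Poisson bracket by a scalar form a pro-algebraic group.
The kernel of its action on the cotangent space is pro-unipotent, so its maximal tori are conjugate; compare \cite[\S6]{XZ}.
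We may therefore assume that the grading torus of $C$ commutes with the torus $\Cx\times H\times T$ acting on $R$.
Both tori have finite-dimensional weight spaces, so they have the same locally finite vectors.
This gives $R=\cO(C)$.

The space of parallel holomorphic $2$-forms is stable under $G_c$, hence under $G$.
The pointwise norm is a $G_c$-invariant norm on it.
By the inequality of arithmetic and geometric means, $\Omega$ has the least norm among the forms with top power $\Omega^{n+1}$.
So $\Omega$ is a minimal vector for the kernel of the character by which $G$ acts on $\Omega^{n+1}$.
By \cite{KN}, the stabilizer $G_\Omega$ is the complexification of $G_\Omega\cap G_c$.
Some element of $G_\Omega$ thus conjugates the image of $H_c\times S^1$ into $G_c$.
We transport the metric by this element.
\end{proof}

\subsection{Rotation}
Let $v$ be the vector field generating $S^1$, and define $\mu\colon U\to\bR^3$ by $\mu_a=\frac12g(I_ae,v)$.
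Since $\omega_a=\frac12d\iota_e\omega_a$, we have $d\mu_a=-\iota_v\omega_a$.
So $\mu$ is a hyperk\"ahler moment map, and $\mu_2+\ii\,\mu_3=\pm\ii\,t$.
For $w\in U$, put $\phi_w(s)=\rho(\exp(s)\cdot w)$, where $\exp(s)\in T$.
Then
\[
\phi_w'(0)=2\mu_1(w),\qquad \phi_w''(0)=2|v|^2>0 .
\]

\begin{lem}\label{lem:KN}
The value $\mu(w)$ tends to zero as $w$ tends to a point of $W^T$.
The set $\{\mu_1>0\}$ lies in $U^+$, and the quotient map induces diffeomorphisms
\[
\mu_1^{-1}(1)/S^1\cong\cX^+,\qquad \{\mu_1=0,\ t=\ii\}/S^1\cong X^{\mathrm{aff}}.
\]
\end{lem}

\begin{proof}
Let $w_0\in W^T$, and let $\rho\leq c$ near $w_0$.
Given $s_0>0$, we have $0\leq\phi_w\leq c$ on $[-s_0,s_0]$ for all $w$ close to $w_0$.
Convexity gives $|\phi'_w(0)|\leq c/s_0$.
As $t(w_0)=0$, this proves the first claim.

A homogeneous $f\in R$ of degree $d$ satisfies $|f|\leq c_f\rho^{d/2}$.
So for $w\in U^+$, the function $\phi_w$ grows exponentially as $s\to+\infty$.
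Being nonnegative and strictly convex, it has every positive slope exactly once.
If $t(w)\neq0$, then $w$ also lies in $U^-$, and $\phi_w$ has every real slope exactly once.
If $w\notin U^+$, then $\phi_w$ is bounded as $s\to+\infty$, so $\phi_w'\leq0$.
This gives the inclusion and the two bijections.
They are diffeomorphisms because $\phi''_w>0$.
\end{proof}

The fields $I_ae$ define an infinitesimal action of $SU(2)$, whose flow lines could a priori run into the singular locus.
The moment map rules this out on the open set $W^\circ=\{w\in U\mid\mu(w)\neq0\}$.

\begin{lem}\label{lem:rot}
The fields $\xi_a=I_ae$ integrate to an action of $SU(2)$ on $W^\circ$.
It commutes with $H_c\times S^1$ and with real dilations, and it acts on $\mu$ through the standard representation on $\bR^3$.
The grading of $R$ is integral, and $-1\in\Cx$ acts as the central element $-1\in SU(2)$.
\end{lem}

\begin{proof}
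From $\nabla e=\mathrm{id}$ we get, for every cyclic permutation $(a,b,c)$,
\[
[\xi_a,\xi_b]=-2\xi_c,\quad \xi_a\rho=0,\quad \xi_a\mu_a=0,\quad \xi_b\mu_a=-\xi_a\mu_b=2\mu_c .
\]
The $\xi_a$ therefore preserve $\rho$ and $|\mu|$.
A common level set of $\rho$ and $|\mu|$ in $W^\circ$ is bounded in $W$ by Theorem~\ref{thm:cone}(1), and closed in $W$ by Lemma~\ref{lem:KN}.
So the $\xi_a$ are complete on $W^\circ$, and they integrate to the simply connected group.
Finally, the flow of $\xi_1$ for time $\vartheta$ multiplies a function of degree $d$ by $\exp(\ii\,d\vartheta)$.
At $\vartheta=\pi$ this flow is $-1\in SU(2)$, and at $\vartheta=2\pi$ it is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tau}]
Let $\bS$ be the torus of the grading.
It commutes with $T$, so it acts on $\cX^\pm$.
Both $\Omega$ and $t$ have weight two.

Let $\jmath$ be the flow of $\xi_2$ for time $\pi/2$.
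It is an isometry of $W^\circ$ that preserves $I_2$ and reverses $I_1$ and $I_3$.
So it is antiholomorphic, and $\jmath^*\Omega=\bar\Omega$.
For $f\in R$ of degree $d$, the function $\overline{f\circ\jmath}$ is holomorphic on $\{t\neq0\}\subset W^\circ$ and bounded by $c_f\rho^{d/2}$.
It extends to the normal variety $W$.
It is homogeneous of degree $d$, so it belongs to $R$.

We obtain a conjugate-linear graded Poisson automorphism $\tau$ of $R$, whose square is $-1\in\bS$.
It inverts the weights of $H\times T$, since $\jmath$ commutes with $H_c\times S^1$.
In particular it exchanges $R_m$ and $R_{-m}$, and it sends $t$ to $-t$ by (\ref{eq:bracket}).
Taking $\Proj$ gives $\tau\colon\cX^+\to\cX^-$ and (i).

The flow of $\xi_2$ preserves $\{\mu_1=0,\ t=\ii\}=\mu^{-1}(0,\pm1,0)$ and commutes with $S^1\times\Gamma$.
By Lemma~\ref{lem:KN}, it descends to the isotopy required in (ii).

The same lemma identifies $X$ with the hyperk\"ahler quotient $\mu^{-1}(1,0,0)/S^1$ of \cite{HKLR}.
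The level set is closed in $W$, and $\sqrt{2\rho}$ is a proper $1$-Lipschitz function on it.
So the quotient metric is complete.
\end{proof}

\begin{cor}\label{cor:homotopy}
The inclusion $X^{\mathrm{aff}}\subset\cX^+$ is a $\Gamma$-equivariant homotopy equivalence.
\end{cor}

\begin{proof}
Dilations and $SU(2)$ act transitively on $\bR^3\setminus\{0\}$.
So $\mu\colon W^\circ/S^1\to\bR^3\setminus\{0\}$ is a $\Gamma$-equivariantly locally trivial fibration.
Let $P$ be the complement of the ray $\bR_{\leq0}\times\{(0,0)\}$.
It is contractible, and $\mu^{-1}(P)\subset U^+$.
The inclusions of $X^{\mathrm{aff}}$ and of $\mu_1^{-1}(1)/S^1$ in $\mu^{-1}(P)/S^1$ are thus equivalences.
Compose them with the projection to $\cX^+$ and use Lemma~\ref{lem:KN}.
\end{proof}

\section{Tilting bundle}\label{sec:tilting}

\subsection{The construction}

\begin{thm}\label{thm:tilting}
Let $O_1\subset\bC$ be a finitely generated ring.
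There are a Galois twist $\tau_\sigma$ with $\sigma$ equal to conjugation on $O_1$, a prime $p$ not dividing the torsion of $H^*(\cX^\pm,\bZ)$, and $\tH$-equivariant tilting bundles $\cV^\pm$ of rank $p^n$ on $\cX^\pm$, such that:
\begin{enumerate}[wide, labelindent=0pt, label=(\roman*)]
\item The bundles $\cV^+$ and $\cV^-$ agree on $\cX^\circ$.
\item On $\hX^+$ we have $(\tau_\sigma^*\cV^-)^\vee\cong\cV^+\otimes\cN$ for a line bundle $\cN$.
\end{enumerate}
\end{thm}

By Serre's theorems, there is an $\bS$-equivariant exact sequence
\begin{equation}\label{eq:res}
0\longrightarrow\cK_r\longrightarrow\cP_r\longrightarrow\cdots\longrightarrow\cP_1\longrightarrow\cO_{\cX^+}\longrightarrow0,\qquad r=2n+2,
\end{equation}
in which $\cP_j$ is a sum of shifts of $\cL^{-m_j}$ with $m_j>0$, and the image $\cK_{j-1}$ of $\cP_j$ satisfies $H^1(\cK_{j-1}\otimes\cL^{m_j})=0$.
Put $M=\max m_j$.

Choose a finitely generated ring $O_0\subset\bR$, smooth over $\bZ$, such that $O=O_0[\ii]$ contains $O_1$.
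We assume that $R$, its gradings, $\Omega$, $\tau$ and (\ref{eq:res}) are defined over $O$.
After localizing, the smoothness, normality, Gorenstein, codimension and vanishing properties above hold modulo every maximal ideal.
The varieties $W$ and $Y$ have rational Gorenstein singularities \cite{Bea}, so we may assume that their reductions are Frobenius split \cite{Hara}.
So is the reduction of $X$, since it is crepant over $Y$.

By the Chebotarev theorem, $O_0$ has residue fields $k_0$ of arbitrarily large characteristic $p$ in which $-1$ is not a square.
Then $k=k_0[\ii]$ is a residue field of $O$, and conjugation descends to it.
We work over $k$ until \S\ref{sec:lift}.

Since $W$ is Cohen--Macaulay, Lemma~\ref{lem:W} gives $H^i(U,\cO)=0$ for $i=1,2$.
Frobenius splitting gives the same for $\cO/\cO^p$.
We apply Theorem~\ref{thm:BK} to $U$, the torus $\bS\times T$, and the primitive $\alpha$ of $\Omega$ obtained by contraction with half the Euler field.
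Let $\cO_h$ be the resulting quantization.

\begin{lem}\label{lem:moment}
There is a unique section $\hat t$ of $\cO_h$, of degree two and fixed by $T$ and by the anti-involution, such that $[\hat t,f]=mhf$ whenever $f$ has $T$-weight $m$.
It lifts $t$, and
\[
\hat t^{\,p}-h^{p-1}\hat t=t^{(1)}.
\]
\end{lem}

\begin{proof}
The derivation $f\mapsto mf$ is linear over the centre.
By the Azumaya property, it is locally of the form $h^{-j}[u,-]$.
If $j\geq2$, then $u$ is Poisson central modulo $h$, so we can subtract a central element and lower $j$.
Hence we may take $j=1$.
The local sections $u$ are unique up to the centre, and they can be glued because $H^1(U,\cO)=0$.
Take the $T$-invariant component of degree two and average it under the anti-involution.
This gives $\hat t$.

The only central sections of degree two are the multiples of $h$, and the anti-involution negates them.
This proves uniqueness.
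Modulo $h$, the difference $\hat t-t$ is a $p$-th power of degree two, hence zero.
Finally, $\hat t^{\,p}-h^{p-1}\hat t-t^{(1)}$ is central because $m^p=m$ in $k$.
It is divisible by $h^{p-1}$ by (\ref{eq:frob}).
The quotient is central of degree two and fixed by the anti-involution, so it vanishes.
\end{proof}

Let $\cD_m$ be the part of $T$-weight $m$ in the direct image of $\cO_h|_{U^\pm}$ on $\cX^\pm$.
It is an $\bS$-equivariant deformation of $\Fr_*\cL^m$.
As $\cX^\pm$ is projective over a cone, it extends uniquely to an equivariant vector bundle on $\cX^{\pm(1)}\times\Spec k[h]$.
Every nonempty closed $\bS$-stable subset of this variety meets $\{h=0\}$.
Therefore $\cD_m\cD_{m'}=\cD_{m+m'}$ everywhere, and $\bigoplus_m\cD_m$ is an Azumaya algebra on $U^{\pm(1)}$ for $h\neq0$.

We specialize to $h=\ii$ and put $x=\hat t/h$.
The spaces $\cA_m=H^0(\cD_m)$ are the same for both signs.
Their sum is a filtered algebra with associated graded algebra $R$.
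By Lemma~\ref{lem:moment}, $x^p-x$ is a nonzero scalar multiple of $t^{(1)}$.
Over the completion of $\cY^{(1)}$, the roots of $x^p-x$ therefore give central idempotents $e_\la\in\cD_0$, $\la\in\bF_p$.
They satisfy $e_\la f=fe_{\la-m}$ for $f\in\cD_m$.
Set
\[
\cB^\pm=e_\la\cD_0\quad\text{on }\hX^{\pm(1)}.
\]

\begin{lem}\label{lem:B}
For every $\la$, the $\cB^\pm$ are Azumaya algebras of rank $p^{2n}$ with the following properties.
\begin{enumerate}[wide, labelindent=0pt, label=(\arabic*)]
\item They have no higher cohomology, and they agree on $\hX^{\circ(1)}$.
\item We have $\tau^*(\cB^-)^{\mathrm{op}}\cong\cB^+$.
\item We have $H^1(\hX^{\circ(1)},\cB^\pm/\cO)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The pullback of $\cB^\pm$ to the torsor $U^{\pm(1)}$ is the corner $e_\la(\bigoplus_m\cD_m)e_\la$ of an Azumaya algebra of rank $p^{2n+2}$.
The $p$ idempotents have the same rank, since $\cD_1$ is invertible.
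This proves the first assertion.

The vanishing in (1) holds at $h=0$, and hence for all $h$ by the graded Nakayama lemma.
On $\hX^{\circ(1)}$, both algebras are the sheaf associated with $e_\la\widehat\cA_0$.

By the uniqueness in Theorem~\ref{thm:BK}, $\tau$ lifts to a semilinear automorphism of $\cO_h$ fixing $h$.
It sends $\hat t$ to $-\hat t$ by Lemma~\ref{lem:moment}.
Its composite with the anti-involution negates each of $h$, $\hat t$ and $\ii$.
So the composite preserves the ideal $(h-\ii)$, and it fixes $x$ and $e_\la$.
This proves (2).

By (1) and Grothendieck duality, $H^0(\cB^+)$ is a maximal Cohen--Macaulay module.
As $Z$ has codimension at least three in $\cY$, we get $H^1(\hX^{\circ(1)},\cB^+)=0$.
For (3), it now suffices to split the inclusion $\cO\subset\cB^+$.
Before specializing $h$, the quotient $\cD_0/(\hat t-\la h)$ is an equivariant deformation of $\Fr_*\cO_X$.
The latter bundle is self-dual and has no higher cohomology.
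So a homogeneous Frobenius splitting of $X$ extends to the deformation.
Its value on $1$ has degree zero, and hence is still $1$.
This gives a splitting of $\cO\subset\cB^+$ modulo $t^{(1)}$.
It lifts because $H^1((\cB^+)^\vee)=0$.
\end{proof}

\subsection{Generation}
The next lemma plays the role of the estimates in \cite[\S\S3--4]{Kal08}.

\begin{lem}\label{lem:gen}
If $p$ is large enough, there is $\la\in\bF_p$ such that $\cB^+\otimes(\cL^{(1)})^m$ lies in the thick subcategory of $\Db(\cB^+)$ generated by $\cB^+$, for all $m\geq0$.
\end{lem}

\begin{proof}
Fix $1\leq m\leq M$ and consider the algebra $Q=\cA_0/\cA_{-m}\cA_m$.
The locus $\{t^{(1)}\neq0\}$ of $\cX^{+(1)}$ is affine and $\cD_{-m}\cD_m=\cD_0$.
So a power of $x^p-x$ annihilates $Q$.
The set $\Sigma$ of $\nu\in\bar k$ for which $Q_{\bar k}/(x-\nu)\neq0$ is thus finite.

We claim that $|\Sigma|$ is bounded independently of $k$.
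Lift homogeneous generators and relations of $R_0$, and generators of the modules $R_{\pm m}$.
This presents $Q$ by a fixed number of generators and relations of fixed degrees.
The relations say, among other things, that $x$ is central and that commutators drop the degree.
Regard the coefficients of the relations as indeterminates, generating a polynomial ring $\Lambda$ over $\bZ$.
We obtain one filtered $\Lambda[x]$-algebra, with finitely generated commutative associated graded algebra, of which every $Q$ is a specialization.
By generic freeness and Noetherian induction, the set of points of $\Spec\Lambda[x]$ where its fibre is nonzero is constructible.
The finite geometric fibres of this set over $\Spec\Lambda$ have bounded size, which proves the claim.

For large $p$, we can therefore choose $\la$ such that $e_{\la-m}$ lies in the completion of $\cA_{-m}\cA_m$ for $1\leq m\leq M$.
Write $e_{\la-m}=\sum b_ja_j$ accordingly.
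The maps $f\mapsto(fb_j)_j$ and $(f_j)_j\mapsto\sum f_ja_j$ show that $e_\la\cD_m=\cD_me_{\la-m}$ is a summand of a free $\cB^+$-module.

For any $m$, twist (\ref{eq:res}) by $\cL^m$.
The vanishing of the groups $H^1(\cK_{j-1}\otimes\cL^{m_j})$ lets us lift its maps one at a time, equivariantly in $h$.
We get an exact sequence of locally projective $\cD_0$-modules which ends in $\cD_m$, and whose $r$ middle terms are sums of the $\cD_{m-m_j}$.
Its class in $\Ext^r$ vanishes after specializing $h$, as $r>\dim\cX^+$.
So $e_\la\cD_m$ lies in the thick subcategory generated by $e_\la\cD_{m-1},\dots,e_\la\cD_{m-M}$.
By induction, $\cB^+$ generates $e_\la\cD_m$ for all $m\geq0$.
Finally, $e_\la\cD_{pm}=\cB^+\otimes(\cL^{(1)})^m$.
\end{proof}

\subsection{Lifting}\label{sec:lift}
We return to characteristic zero by rigidity, as in \cite{BK04,Kal08}, keeping track of the conjugation.

\begin{proof}[Proof of Theorem~\ref{thm:tilting}]
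Take $p$ large and $\la$ as in Lemma~\ref{lem:gen}.
The Frobenius twists are the reductions along the composite of $O\to k$ with the Frobenius of $k$.
As $O_0$ is smooth, the restriction $O_0\to k_0$ of this map lifts to the Witt vectors $\mathsf W(k_0)$.
By the Baire theorem, a generic lift is injective.
It extends to an embedding $O\subset\mathsf W(k)$, under which conjugation is induced by the nontrivial automorphism of $\mathsf W(k)$ over $\mathsf W(k_0)$.
Embed $\mathsf W(k)$ in $\bC$ over $O$, and extend this automorphism to an automorphism $\sigma$ of $\bC$.

Deformations of an Azumaya algebra $\cB$ are controlled by the cohomology of $\cB/\cO$.
By Lemma~\ref{lem:B}(1), the algebras $\cB^\pm$ lift uniquely over $\mathsf W(k)$, and the lifts are algebraic over the completion of $\cY$.
They have no higher cohomology, and they satisfy Lemma~\ref{lem:B}(2) by uniqueness.
By Lemma~\ref{lem:B}(3), the isomorphism on $\hX^\circ$ lifts successively modulo all powers of $p$.
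Taking sections and passing to the limit, we identify the algebras of global sections of the two lifts.
So the lifts agree on $\hX^\circ$.

The conclusion of Lemma~\ref{lem:gen} also lifts.
It says that $R\Gamma(\cB^+\otimes\cL^m)$ is perfect over $H^0(\cB^+)$ and that its localization maps isomorphically to $\cB^+\otimes\cL^m$.
By the Nakayama lemma, both conditions can be checked modulo $p$.

Now extend scalars to $\bC$ and complete at $0$.
By proper base change and the choice of $p$,
\[
H^2_{\text{\'et}}(\hX^\pm,\mu_{p^n})\cong H^2(\cX^\pm,\bZ)/p^n=\Pic(\hX^\pm)/p^n .
\]
The Kummer sequence shows that the Brauer group has no $p$-torsion.
So $\cB^\pm$ is the endomorphism algebra of a bundle $\cV^\pm$ of rank $p^n$ with no higher self-extensions.
Two bundles with isomorphic endomorphism algebras differ by a line bundle.
Line bundles on $\hX^\circ$ extend to the regular scheme $\hX^-$, so we may twist $\cV^-$ to agree with $\cV^+$ there.
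Lemma~\ref{lem:B}(2) gives (ii).

The thick subcategory generated by $(\cV^+)^\vee$ is stable under tensoring with the ample bundle $\cL$.
It is therefore a tensor ideal with full support, so it is the whole derived category.
Thus $\cV^+$ is tilting, and so is $\cV^-$ by (ii).
By \S\ref{sec:tw}, $\cV^+$ extends to an equivariant bundle on $\cX^+$.
We extend $\cV^-$ as the reflexive sheaf on $\cX^-$ which agrees with it on $\cX^\circ$.
Local freeness and the tilting property hold near $0\in\cY$, and hence everywhere by equivariance.
\end{proof}

\section{Invariance}\label{sec:inv}

\subsection{Flop equivalence}
One application of Theorem~\ref{thm:tilting} shows that $K_{\tH}(\cX^-)$ is generated over $K_{\tH}(\mathrm{pt})$ by finitely many bundles.
We apply the theorem a second time, with $O_1$ large enough to define these bundles.
Then
\begin{equation}\label{eq:same}
\tau^*=\tau_\sigma^*\colon K_{\tH}(\cX^-)\longrightarrow K_{\tH}(\cX^+),
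\end{equation}
because the two maps agree on the generators and act in the same way on characters.

Let $\cE^+_a$ be the indecomposable summands of $\cV^+$, taken once each up to characters of $\tH$.
Let $\cE^-_a$ be the corresponding summands of $\cV^-$.
The complement of $\cX^\circ$ in $\cX^\pm$ has codimension at least two, so $\bigoplus\cE^+_a$ and $\bigoplus\cE^-_a$ have the same endomorphism algebra.
Their restrictions $\bigoplus E_a$ and $\bigoplus E^-_a$ to $X$ and $X^-$ are tilting bundles.
The endomorphism algebra $A$ of either restriction is the quotient of this common algebra by $t$.
We define
\[
\bT\colon\Db_{\tH}(X)\simeq\Db_{\tH}(A)\simeq\Db_{\tH}(X^-),\qquad \bT(E_a)=E_a^- .
\]
The graded pieces of $A$ are finite-dimensional and vanish in very negative degrees.
So the $E_a$ remain indecomposable and distinct, and each object of $\Db_{\tH}(X)$ is represented by a unique minimal bounded complex of their twists.
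In particular, the $[E_a]$ form a basis of $K_{\tH}(X)$.

\subsection{Bar involution}
By Theorem~\ref{thm:tau}(i), pullback along $\tau$ preserves the weights of $\bS$ and inverts those of $H$.
Duality inverts both.
So $\beta$ and $\beta_\sigma$ commute with characters of $H$ and invert $q$.

\begin{lem}\label{lem:top}
Let $F^\pm$ be equivariant vector bundles on $\cX^\pm$ which agree on $\cX^\circ$.
Then $F^+$ and $(\tau_\sigma^*F^-)^\vee$ have the same class in the topological $\Gamma$-equivariant K-theory of $\cX^+$.
\end{lem}

\begin{proof}
By (\ref{eq:same}) we may replace $\tau_\sigma$ by $\tau$.
By Corollary~\ref{cor:homotopy} we may restrict to $X^{\mathrm{aff}}$, where $F^+=F^-$.
As a topological bundle, $\tau^*F^-$ is the complex conjugate of the pullback of $F^-$ along the underlying continuous map.
An invariant Hermitian metric identifies the conjugate with the dual.
The lemma now follows from Theorem~\ref{thm:tau}(ii).
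\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:top} to $\cV^\pm$ and take first Chern classes in Theorem~\ref{thm:tilting}(ii).
We get $p^nc_1(\cN)=0$, so $\cN$ is trivial.
By the Krull--Schmidt theorem and \S\ref{sec:tw}, for each $a$ there are an index $b$ and a character $\psi$ of $\tH$ with
\[
(\tau_\sigma^*\cE^-_a)^\vee\cong\cE^+_b\otimes\psi .
\]

Regard the simple module $S_a$ as a complex on $\cX^+$.
It is supported on the projective variety $\pi^{-1}(0)$, and $R\Hom(\cE_b^+,S_a)=\delta_{ab}\bC$.
For an equivariant bundle $F$, the trace of a torsion element of $\Gamma$ on $R\Hom(F,S_a)$ depends only on the topological class of $F$, by the Lefschetz--Riemann--Roch theorem \cite{BFQ}.
Torsion elements are dense in $\Gamma$.
So Lemma~\ref{lem:top} gives $b=a$ and $\psi|_\Gamma=1$.
The latter means that $\psi=q^{2j}$ for an integer $j$.
Replacing $\cE^\pm_a$ by $\cE^\pm_a\otimes q^j$ and restricting to $X$, we obtain $\beta_\sigma(E_a)\cong E_a$.
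Together with (\ref{eq:same}), this proves both parts.
\end{proof}

\subsection{Characterization and symmetry}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
The conditions are necessary by Theorem~\ref{thm:main}.
Conversely, let $P^\bullet$ be the minimal complex representing $F$.
The functor $\beta_\sigma$ acts termwise on such complexes, and it reverses cohomological degrees.
So $\beta_\sigma(F)\cong F$ gives $P^{-j}\cong\beta_\sigma(P^j)$ for all $j$.
Let $d$ be maximal with $P^d\neq0$.
Then $P^\bullet$ lies in degrees $[-d,d]$, and $P^{-d}\cong P^d$ once equivariance is forgotten.

If $d>0$, such an isomorphism defines a chain map $P^\bullet\to P^\bullet[2d]$.
It is not null-homotopic, because the differentials of a minimal complex lie in the graded radical; this is a standard argument in silting theory, cf.\ \cite{AI}.
That contradicts $\Ext_X^{2d}(F,F)=0$.
Hence $d=0$ and $F\cong E_a\otimes\chi\otimes q^j$.
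Invariance forces $j=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sym}]
Choose isomorphisms $\beta_\sigma(E_a)\cong E_a$.
The contravariant functor $\beta_\sigma$ then takes a map $E_a\to E_b\otimes q^j$ to a map $E_b\otimes q^{-j}\to E_a$.
This is the required anti-automorphism.
It gives the symmetry of the Cartan matrix.
Combined with linear duality of finite-dimensional modules, it gives the first equality.
The second is Serre duality on $X$, whose canonical bundle is trivial.
\end{proof}

\end{document}
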